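\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,accents}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dt}[1]{\underaccent{\tilde}{#1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Completeness of Casoratian solutions]{Completeness of Casoratian solutions to local and nonlocal discrete modified Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirota's discrete Ablowitz-Kaup-Newell-Segur equation, and the local and nonlocal discrete modified Korteweg-de Vries equations reduced from it, are known to have double Casoratian solutions on the zero background. We extend these solutions to arbitrary backgrounds and prove a converse: we characterize the solutions that coincide with a Casoratian solution on a given finite part of the lattice. In particular, every nonsingular solution that approaches the zero background at one spatial end is, on each finite set, exactly a multi-soliton solution. For the zero background we find the smallest order of determinants that always suffices. In the complex nonlocal case the known reduction constraints miss some solutions, and we give constraints that do not. The semi-continuous limit is justified, with an error bound, for square summable solutions.
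\end{abstract}

\maketitle

\section{Introduction}

The modified Korteweg-de Vries (mKdV) equation
\begin{align}
\alpha_t+\alpha_{xxx}+3\eta\alpha^2\alpha_x=0,\quad \eta=\pm1,
\end{align}
is one of the basic soliton equations \cite{Wadati}. It is the case $\beta=\eta\alpha$ of the Ablowitz-Kaup-Newell-Segur (AKNS) system
\begin{align}
\label{AKNS}
\alpha_t+\alpha_{xxx}+3\alpha\beta\alpha_x=0,\quad \beta_t+\beta_{xxx}+3\alpha\beta\beta_x=0.
\end{align}
The constraints $\beta=\eta\alpha(-x,-t)$ and $\beta=\eta\alpha^*(-x,-t)$, with $*$ the complex conjugate, give the real and complex nonlocal mKdV equations of Ablowitz and Musslimani \cite{AM}.

Hirota \cite{Hirota} discretized \eqref{AKNS} in both variables. His discrete AKNS (dAKNS) equation is
\begin{subequations}
\label{dAKNS}
\begin{align}
& \wh u-u+\delta(1+uv)(\wt u-u')w=0, \label{dA-a}\\
& \wh v-v+\delta(1+uv)(\wt v-v')w=0, \label{dA-b}\\
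& (1+\wh u\wh v)\wt w=(1+uv)w, \label{dA-c}
\end{align}
\end{subequations}
where, for a function $x(n,m)$ on $\mathbb Z^2$,
\[
\wt x=x(n+1,m),\quad \dt x=x(n-1,m),\quad \wh x=x(n,m+1),\quad x'=x(n-1,m+1).
\]
We assume $\delta\neq0,\pm1$ throughout.

The bilinearization reduction method \cite{CDLZ,DLZ} solves a nonlocal equation by constraining determinant solutions of the unreduced system. Nonzero backgrounds were brought into the method through quasi double Wronskians \cite{ZLD}, and through quasi double Casoratians for the semi-discrete nonlinear Schr\"odinger and mKdV equations \cite{DCCZ,DCZR}. In the fully discrete setting the method was applied to sine-Gordon equations in \cite{XZS}. Zhao, Xiang and Shen \cite{ZXS} applied it to \eqref{dAKNS}. They obtained double Casoratian solutions of the real and complex, local and nonlocal discrete mKdV equations on the zero background, and computed continuum limits by Taylor expansion. Cauchy matrix solutions of a different discrete complex mKdV equation were given in \cite{HSZ}. All these works construct particular solutions. To our knowledge, it has not been determined which solutions such formulas reach.

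In this paper we answer that question for \eqref{dAKNS} and its reductions, on any nondegenerate background. For the zero background the answer includes the following. Let a solution satisfy $(1+uv)w\ne0$ and, for each $m$,
\begin{align}
\label{bc}
u,v\to0,\quad w\to1\quad (n\to-\infty),
\end{align}
at any rate. Then on the window $|n+m|\le a$, $|m|\le b$ it is \emph{equal} to a double Casoratian solution with determinants of size $2N+2$, where $N=2(a+b)$. No smaller $N$ suffices in general. With $N=2(a+b)+4$ the Casoratian can be taken of multi-soliton type. If the solution obeys one of the reductions, the Casoratian can be chosen to obey the corresponding matrix equations.

We use Darboux matrices determined by their kernels \cite{NM} and elementary facts on matrix polynomials \cite{GLR}. The converse statements rest on a Hermite interpolation at the points where the Lax matrices degenerate. They may be seen as an exact lattice counterpart of Marchenko's construction of KdV solutions as limits of reflectionless ones \cite{Mar}.

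Section 2 treats the dAKNS equation. Sections 3 and 4 treat the real and the complex reductions, with examples and the semi-continuous limit. Section 5 contains conclusions.

\section{Quasi double Casoratian solutions to the dAKNS equation}

Put $\rho=1+uv$, $l=n+m$ and $x[l,m]=x(l-m,m)$, so that $\wt x=x[l+1,m]$ and $x'=x[l,m+1]$. For integers $a,b\ge1$ consider the window
\[
\Om=\Om_{a,b}=\{|l|\le a,\ |m|\le b\}.
\]
A \emph{solution on $\Om$} consists of complex functions $u,v$ on $\Om$ and $w$ on $\Om\cap\{m<b\}$, with $\rho\neq0$ and $w\neq0$, that satisfy \eqref{dAKNS} at the points with $l<a$, $m<b$.

Let $\adj$ denote the adjugate, which is linear on $2\times2$ matrices. Set
\begin{align}
\label{Lax}
\La=\begin{pmatrix}\la&0\\0&1\end{pmatrix},\quad
U=\begin{pmatrix}1&u\\-v&1\end{pmatrix},\quad L=\La U,\quad
M=\frac{\adj L'}{w\rho'}-\delta L.
\end{align}
Here $L$ is a form of the Ablowitz-Ladik matrix \cite{AL}; for discrete time Lax pairs of this kind see \cite{Suris,Tsu}. Since $L'M=\la w^{-1}I-\delta L'L$, the equation $\wt ML=L'M$ is the same as
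\begin{align}
\label{Mt}
\wt M=\frac{\adj L}{w\rho}-\delta L'.
\end{align}
The diagonal of \eqref{Mt} is \eqref{dA-c}, and the other two entries are then \eqref{dA-a} and \eqref{dA-b}. We use \eqref{Mt} to define $M[a+1,m]$. Next,
\begin{align}
\label{J}
\det M=-\frac{\delta}{w\rho'}(\la^2-J\la+1),\quad J=\frac1{\delta w}+\delta w\rho\rho'+uv'+u'v.
\end{align}
Taking determinants in $\wt ML=L'M$ shows that $J=J_m$ is independent of $l$ (cf.\ \cite{Tsu}). Put $d_m=\la^2-J_m\la+1$.

We call a solution on $\Om$ \emph{nondegenerate} if all $J_m\neq\pm2$ and the product
\[
\Pi=M[0,b-1]\cdots M[0,-b]
\]
is not the zero matrix for any $\la\neq0$. As $L$ is invertible for $\la\ne0$, any other $l$ may be used in place of $l=0$. Under \eqref{bc}, $M\to\diag(1-\delta\la,\la-\delta)$ as $l\to-\infty$, and no power of this matrix vanishes. Hence \emph{every solution obeying \eqref{bc} is nondegenerate, with $J_m=\delta+\delta^{-1}$}.

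For a polynomial matrix $W$ of degree at most $p$, let $W(\infty)$ be the coefficient of $\la^p$. Let $\cV_p$ be the space of such $2\times2$ matrices with $W(0)$ lower triangular and $W(\infty)$ upper triangular. Then $M\in\cV_1$, the matrices $M(0)$ and $M(\infty)$ are invertible, and $M(\infty)_{11}=M(0)_{22}=-\delta$.

\subsection{Darboux matrix and quasi double Casoratian solutions}

Fix a solution $(u_0,v_0,w_0)$ on the strip $|m|\le b$, called the \emph{seed}. Its quantities carry the index $0$. Let $\Sigma$ consist of $0$, $\infty$ and the zeros of its polynomials $d_{-b},\dots,d_{b-1}$.

Let $N\geq0$ and $p=N+1$. Take a number $c\neq0$, vectors $C^\pm\in\CC^{2p}$, and a $2p\times2p$ matrix $A$ with no eigenvalue in $\Sigma$. The condition equation set
\begin{align}
\label{CES}
\binom{\wt\Phi}{\wt\Psi}=L_0(A)\binom\Phi\Psi,\quad
\binom{\Phi'}{\Psi'}=M_0(A)\binom\Phi\Psi,\quad
\binom\Phi\Psi[0,0]=\binom{C^+}{C^-},
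\end{align}
with $A$ substituted for $\la$, is compatible and defines $\Phi,\Psi\in\CC^{2p}$ on the strip. Put
\begin{align*}
f&=|\Phi,\dots,A^N\Phi;\ \Psi,\dots,A^N\Psi|,\\
g&=|\Phi,\dots,A^N\Phi,\ A^{N+1}(\Phi+u_0\Psi);\ A\Psi,\dots,A^N\Psi|,\\
h&=|\Phi,\dots,A^{N-1}\Phi;\ A^{-1}(\Psi-v_0\Phi),\ \Psi,\dots,A^N\Psi|.
\end{align*}

\begin{Thm}
\label{T1}
If $f$ has no zero on $\Om_{a+1,b}$, then
\begin{align}
\label{sol}
u=-c\,\frac gf,\quad v=\frac{h}{cf},\quad
w=w_0\Big(\frac{\rho_0'}{\dt\rho_0}\Big)^{p}\frac{ff'}{\wh f\dt f}
\end{align}
is a solution on $\Om$, with the same $J_m$ as the seed.
\end{Thm}

We call \eqref{sol}, under this hypothesis on $f$, a \emph{Casoratian solution of order $N$}. A change of basis in $\CC^{2p}$ does not alter it. If $A$ has distinct eigenvalues we may thus take $A$ diagonal, and we speak of a \emph{multi-soliton solution}. Complex eigenvalues are allowed.

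For the \emph{zero seed} $(0,0,1)$ we have
\begin{align}
\label{zero}
\Phi=A^{n+m}(I-\delta A)^mC^+,\quad \Psi=(A-\delta I)^mC^-.
\end{align}
After removing a common left factor, reordering columns and redefining $C^-$, \eqref{sol} becomes the solution of \cite[Theorem 1]{ZXS} with $A=e^{2K}$ and two blocks of equal size.

Let $R=\CC[\la,\la^{-1}]$, and regard the elements of $R^2$ as rows. We use the following standard consequence of the block companion form \cite[Chapter 1]{GLR}.
\begin{itemize}
\item[(F)] If $X$ has degree $p$ and $X(0),X(\infty)$ are invertible, then the rows $(\la^j,0),(0,\la^j)$, $0\le j\le N$, form a basis of $R^2/R^2X$. Multiplication by $\la$ on this space has characteristic polynomial $\det X/\det X(\infty)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\cK[l,m]$ be the kernel of the evaluation map $R^2\to\CC^{2p}$, $(x,y)\mapsto x(A)\Phi+y(A)\Psi$. We write $X\in\cK$ if both rows of a matrix $X$ lie in $\cK$. By \eqref{CES},
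\begin{align}
\label{K}
X\in\wt\cK\iff XL_0\in\cK,\qquad X\in\cK'\iff XM_0\in\cK.
\end{align}
For $-a\le l\le a+1$ define the Darboux matrix $W\in\cV_p$ by
\[
W\in\cK,\quad W(\infty)_{11}=c,\quad W(0)_{22}=1.
\]
Each row is uniquely determined, since its coefficients solve a linear system with determinant
\begin{align}
\label{tau}
\tau=|\Phi,\dots,A^N\Phi;\ A\Psi,\dots,A^p\Psi|=\det A\;\dt\rho_0^{\,p}\,\dt f\neq0.
\end{align}
The second equality follows from $\Phi=A(\dt\Phi+\dt u_0\dt\Psi)$ and $\Psi=\dt\Psi-\dt v_0\dt\Phi$. Cramer's rule gives $q:=W(\infty)_{22}=(-1)^pf/\tau\ne0$. In the basis formed by the columns of $f$, $A$ is a block companion matrix of $W(\infty)^{-1}W$. Hence
\begin{align}
\label{detW}
\det W=cq\det(\la I-A),\quad W(0)_{11}=cq\det A.
\end{align}
By (F), $R^2W$ has the same codimension $2p$ as $\cK$, so $\cK=R^2W$.

The matrix $V=\La^{-1}\wt W\La$ is polynomial of degree $p$. The first row of $V(\infty)$ is $(c,0)$ and the second row of $V(0)$ is $(0,1)$. By \eqref{K}, $VU_0\in\cK$. So $U:=VU_0W^{-1}$ is a Laurent polynomial bounded at $0$ and $\infty$, that is, a constant. Evaluating $VU_0=UW$ at $\infty$ and $0$ gives
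\[
U_{11}=U_{22}=1,\quad U_{12}=(VU_0)(0)_{12},\quad cU_{21}=(VU_0)(\infty)_{21}.
\]
The first row of $VU_0$ has leading coefficient $c(1,u_0)$, and the second has constant term $(-v_0,1)$. Both lie in $\cK$, so Cramer's rule gives $U_{12}=-cg/f$ and $cU_{21}=-h/f$. Thus $U$ is the matrix in \eqref{Lax} for the functions \eqref{sol}, and $\rho=\rho_0\wt q/q\ne0$.

Define $M:=W'M_0W^{-1}$, so that
\begin{align}
\label{int}
\wt WL_0=LW,\quad W'M_0=MW.
\end{align}
By \eqref{K}, $M$ is a Laurent polynomial. Its behaviour at $0$ and $\infty$ shows that $M\in\cV_1$ and $M(\infty)_{11}=M(0)_{22}=-\delta$. The polynomial $\det M=(q'/q)\det M_0$ has equal nonzero extreme coefficients, so $M(0)_{11}=M(\infty)_{22}=:\gamma\neq0$.

The relation $\wt ML=L'M$ is inherited from the seed. The $\la^2$ term of its $(1,2)$ entry and the constant term of its $(2,1)$ entry give
\[
M_{12}=-\la(\gamma u'+\delta u),\quad M_{21}=\gamma v'+\delta v.
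\]
So $M$ has the form \eqref{Lax} with $w=1/(\gamma\rho')$, and \eqref{dAKNS} holds. Finally, \eqref{J} shows that $J_m$ is unchanged and that $w=w_0q/\wh q$. By \eqref{tau} this is the formula in \eqref{sol}.
\end{proof}

\subsection{Completeness of exact solutions}

Let $D$ be the least common multiple of $d_0\cdots d_{b-1}$ and $d_{-1}\cdots d_{-b}$, and let $\nu=\deg D$. Then $\nu\le4b$, and $\nu=2b$ if $J_m$ is constant.

\begin{Thm}
\label{T2}
Let the seed be nondegenerate and $N\ge2a+\nu$.
\begin{enumerate}
\item[(i)] A solution on $\Om$ is a Casoratian solution of order $N$ if and only if it is nondegenerate and has the same $J_m$ as the seed.
\item[(ii)] If $N\ge2a+\nu+4$, every such solution is a multi-soliton solution of order $N$.
\item[(iii)] For the zero seed the bound reads $N\ge2(a+b)$, and {\rm(i)} fails for every smaller $N$.
\end{enumerate}
\end{Thm}

Fix a solution on $\Om$ with the same $J_m$ as the seed. Starting from any rational matrix $W[0,0]$, the compatible relations \eqref{int} define $W[l,m]$ for $-a\le l\le a+1$, $|m|\le b$. Let $\cW$ be the \emph{linear} space of those $W=W[0,0]$ for which all $W[l,m]$ lie in $\cV_p$. The proof uses four lemmas.

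\begin{Lem}
\label{L1}
If $W\in\cW$ is invertible at each point of $\Sigma$, then the solution is a Casoratian solution of order $N$. Its Darboux matrix is a constant multiple of $W$, and the eigenvalues of $A$ are the zeros of $\det W$.
\end{Lem}

\begin{proof}
By \eqref{int}, each $\det W[l,m]$ is a nonzero constant multiple of $\det W$, and the entries $W(\infty)_{11}$, $W(0)_{22}$ do not depend on $[l,m]$. Scale $W$ so that the second entry is $1$, and call the first $c$. Identify $R^2/R^2W$ with $\CC^{2p}$ by (F). Let $A$ be multiplication by $\la$, and let $C^+,C^-$ be the classes of $(1,0),(0,1)$. Then $A$ has no eigenvalue in $\Sigma$, and $W\in\cK[0,0]$.

The Lax matrices of both solutions are invertible at $\la=A$, and the blocks of their inverses are polynomials in $A$. Hence the evaluation map is onto at every site, and \eqref{K} and \eqref{int} give $W[l,m]\in\cK[l,m]$. By (F) the columns of $f$ span $\CC^{2p}$, so $f\ne0$ for $-a\le l\le a+1$. The same argument with $\La^{-1}W\La$, which annihilates $(\Phi,A\Psi)$, gives $\tau\neq0$. By \eqref{tau}, $f\ne0$ also for $l=-a-1$.

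Thus $W$ is the Darboux matrix of Theorem \ref{T1}. By \eqref{int}, the given solution and \eqref{sol} have the same Lax matrices, so they are equal.
\end{proof}

\begin{Lem}
\label{L2}
Let $X_j$, $j_0\le j<j_1$, be $2\times2$ matrices over $\CC[[t]]$, with $\det X_j$ of finite order $s_j$ in $t$. Suppose that $X_{j_1-1}\cdots X_{j_0}\ne0$ at $t=0$. Then there are $G_j\in GL_2(\CC[[t]])$ such that
\[
X_jG_j=G_{j+1}\Delta^{s_j},\quad \Delta=\diag(t,1).
\]
\end{Lem}

\begin{proof}
Put $P_j=X_{j-1}\cdots X_{j_0}$. Some column $x$ of $\adj P_{j_1}$ is nonzero at $t=0$. Choose an invertible $G_{j_0}$ with first column $x$. Since $\adj P_j$ is a left factor of $\adj P_{j_1}$, the vector $P_jx$ is divisible by $\det P_j$. Therefore $G_j=P_jG_{j_0}\Delta^{-(s_{j_0}+\dots+s_{j-1})}$ has entries in $\CC[[t]]$, and its determinant is a unit.
\end{proof}

Now let both solutions be nondegenerate. For $\zeta\in\Sigma$ put $t=\la-\zeta$, or $t=1/\la$ if $\zeta=\infty$. Consider the chains
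\[
\begin{array}{ll}
X_{-a-1}=\La,\quad X_l=L[l,0]\ \ (|l|\le a), & \zeta=0,\\
X_{-a-1}=t\La,\quad X_l=tL[l,0]\ \ (|l|\le a), & \zeta=\infty,\\
X_m=M[0,m]\ \ (-b\le m<b), & \zeta\ne0,\infty.
\end{array}
\]
Lemma \ref{L2} applies to each of them. In the first two cases the product has a diagonal entry $1$ at $t=0$, and in the third we use nondegeneracy. Denote the resulting matrices by $G_j$ for the given solution and by $F_j$ for the seed.

\begin{Lem}
\label{L3}
Let $N\ge2a+\nu$. For any constant diagonal matrices $E_\zeta$ there is $W\in\cW$ with
\[
W(\zeta)=G_0E_\zeta F_0^{-1}\big|_{t=0}\quad\text{for all }\zeta\in\Sigma.
\]
If $N\ge2a+\nu+4$, then $\cW$ also contains $\pi X$, where $\pi=\la^{a+1}D$, for every polynomial matrix $X$ of degree at most $3$.
\end{Lem}

\begin{proof}
Let $k_0=k_\infty=a+1$, and let $k_\zeta$ be the multiplicity of $\zeta$ in $D$ otherwise. Let $W$ be a polynomial matrix of degree at most $p$. At each $\zeta$ put $H=G_0^{-1}WF_0$, where $W$ is replaced by $t^pW$ if $\zeta=\infty$. We claim that $W\in\cW$ if every $H$ is diagonal modulo $t^{k_\zeta}$. The matrices $W[l,m]$ have no poles outside $\Sigma$, so it suffices to examine the points of $\Sigma$.

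For $\zeta\neq0,\infty$ we have $W[0,m]=G_m\Delta^sH\Delta^{-s}F_m^{-1}$ for some $s$ with $|s|\le k_\zeta$. This matrix is regular at $\zeta$. So is $W[l,m]$, because $L$ and $L_0$ are invertible there.

For $\zeta=0$ we have $W[l,0]=G_l\Delta^lH\Delta^{-l}F_l^{-1}$. When $-a\le l\le a+1$, the matrix $\Delta^lH\Delta^{-l}$ is regular and lower triangular at $t=0$. The second columns of $G_l$ and $F_l$ at $t=0$ lie in the image of the preceding matrix of the chain, which is the line spanned by $(0,1)^T$. So $W[l,0]$ is regular at $0$ and its value preserves this line, that is, it is lower triangular. The same then holds for $W[l,m]$, since $M(0)$ and $M_0(0)$ are invertible and lower triangular.

For $\zeta=\infty$ this argument applies to $t^pW[l,m]$, with the line spanned by $(1,0)^T$ and upper triangular matrices. The claim follows.

Finally, $\sum_\zeta k_\zeta=2a+2+\nu\le p+1$. By Hermite interpolation we can therefore arrange $H\equiv E_\zeta \pmod{t^{k_\zeta}}$ at all $\zeta$ at once. For $W=\pi X$ and $N\ge 2a+\nu+4$, every $H$ vanishes modulo $t^{k_\zeta}$.
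\end{proof}

\begin{Lem}
\label{L4}
Let $\mathcal E$ be a space of $2\times2$ matrices, of dimension at least $2$, on which $\det$ is a nondegenerate quadratic form. Let $\mathcal U$ be a finite dimensional space of polynomial matrices, and let $B\subset\CC$ be finite. Suppose that for each $\la\in B$ some element of $\mathcal U$ is invertible at $\la$, and that for each $\la\notin B$ the map $W\mapsto(W(\la),\partial_\la W(\la))$ on $\mathcal U$ has image $\mathcal E^2$. Then, for $W$ in a nonempty Zariski open subset of $\mathcal U$, the zeros of $\det W$ are simple and lie outside $B$.
\end{Lem}

\begin{proof}
Consider the pairs $(X,Y)\in\mathcal E^2$ with $\det(X+tY)=O(t^2)$. Either $X=0$, or $X\neq0$ lies on the quadric $\det X=0$ and $Y$ obeys a nontrivial linear equation. So these pairs form a set of codimension at least $2$. The same then holds for the set of $W$ whose determinant has a multiple zero at a given $\la\notin B$. The union of these sets over $\la$ is constructible of codimension at least $1$. Each point of $B$ excludes one more proper subvariety.
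\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) A Casoratian solution has the same $J_m$ as the seed and satisfies $\Pi\,W[0,-b]=W[0,b]\,\Pi_0$. The product $\Pi$ can vanish only on $\Sigma$, where $W$ is invertible by \eqref{detW}. So the solution is nondegenerate. Conversely, apply Lemma \ref{L3} with all $E_\zeta=I$, and then Lemma \ref{L1}.

(ii) Apply Lemma \ref{L4} with $\mathcal U=\cW$, $B=\Sigma\setminus\{\infty\}$ and $\mathcal E$ the space of all matrices. Its hypotheses hold by Lemma \ref{L3}. Invertibility at $\infty$ is also a nonempty Zariski open condition, so Lemma \ref{L1} applies to a generic $W$.

(iii) Take $v=0$, $w=1$ and
\begin{align}
\label{ex}
u[a,m]=\varepsilon(-\delta)^m,\quad u[l,m]=0\ \ (l<a),\quad\varepsilon\ne0.
\end{align}
This is a solution on $\Om$ with $M[0,m]=M_0$, so it meets the conditions in (i). Suppose it is a Casoratian solution of order $N$, and put $y=W[0,0]_{12}$. By \eqref{int},
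\[
W[0,m]_{12}=\Big(\frac{1-\delta\la}{\la-\delta}\Big)^my,\qquad \wt W_{12}=\la(W_{12}+uW_{22}).
\]
Hence $W[l,0]_{12}=\la^ly$ for $|l|\le a$, and $y$ is divisible by $\la^{a+1}(\la-\delta)^b(1-\delta\la)^b$. At the site $[a,0]$ the entry $W_{22}$ has degree $p$, while $W_{12}+\varepsilon W_{22}$ has smaller degree. So $\la^ay$ has degree exactly $p$, and $p\ge2a+2b+1$.
\end{proof}

\section{Real reductions: solutions and continuum limits}

For $\sigma=\pm1$ write $x_\sigma=x(\sigma n,\sigma m)$. To avoid repetition in Section 4, let $x^\dagger$ mean $x$ for the real reductions and $x^*$ for the complex ones. On matrices and polynomials $\dagger$ acts on each coefficient. We assume $\delta^\dagger=\delta$. The constraint is
\begin{align}
\label{red}
v=\eta u_\sigma^\dagger,\quad w=\check w,\qquad
\check w(n,m):=\begin{cases}w^\dagger(n,m),&\sigma=1,\\ w^\dagger(1-n,-1-m),&\sigma=-1,\end{cases}
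\end{align}
with $\eta=\pm1$. Given \eqref{red} and \eqref{dA-c}, equation \eqref{dA-b} is a copy of \eqref{dA-a}, taken at $(-n,-1-m)$ when $\sigma=-1$. (In \cite{ZXS} the condition on $w$ is stated without the shift, but the one-soliton solutions given there obey \eqref{red}.) In the real case we obtain the local and nonlocal discrete mKdV equation
\begin{align}
\label{rmKdV}
\wh u-u+\delta\rho(\wt u-u')w=0,\quad \wh\rho\,\wt w=\rho w,\quad \rho=1+\eta uu_\sigma,
\end{align}
always understood together with $w=\check w$. As in \cite{ZXS}, $u$ may be complex valued.

From now on the seed satisfies \eqref{red} with a sign $\eta_0$, which may differ from $\eta$. Put
\[
\epsilon=-\eta\ \ (\sigma=1),\qquad \epsilon=\eta\rho(0,0)\ \ (\sigma=-1),
\]
and define $\epsilon_0$ in the same way for the seed.

\begin{Thm}
\label{T3}
For either meaning of $\dagger$, the Casoratian solution \eqref{sol} satisfies \eqref{red} if there is a matrix $T$ such that
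\begin{subequations}
\label{ME}
\begin{gather}
TA^\dagger=A^{-\sigma}T,\quad TT^\dagger=\epsilon_0I,\quad C^-=TC^{+\dagger}+\tfrac{1-\sigma}2\,v_0(0,0)\,C^+,\label{ME-a}\\
cc^\dagger(\det A)^{(1-\sigma)/2}=\eta\eta_0.\label{ME-b}
\end{gather}
\end{subequations}
\end{Thm}

\begin{proof}
Call $(\eta v^\dagger_\sigma,\eta u^\dagger_\sigma,\check w)$ the \emph{mirror} of a solution. It is again a solution, and \eqref{red} says that the two coincide. Let
\[
S=\begin{pmatrix}0&1\\-\sigma\eta&0\end{pmatrix},\quad Q=\La S.
\]
For $\sigma=1$ the Lax matrices of the mirror are $\check L=\la SL^\dagger(1/\la)S^{-1}$ and $\check M=\la SM^\dagger(1/\la)S^{-1}$. For $\sigma=-1$, \eqref{Lax} and \eqref{Mt} give
\begin{align}
\label{mir}
\adj\check L[l,m]=QL^\dagger[-l,-m]Q^{-1},\quad \adj\check M[l,m]=QM^\dagger[1-l,-1-m]Q^{-1}.
\end{align}
For $W\in\cW$ define
\[
W^\sharp[l,m]=\begin{cases}\la^pSW^\dagger[l,m](1/\la)\,S_0^{-1},&\sigma=1,\\ QW^\dagger[1-l,-m]\,Q_0^{-1},&\sigma=-1.\end{cases}
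\]
These matrices lie in $\cV_p$. They satisfy \eqref{int} with $\check L,\check M$ in place of $L,M$, up to nonzero factors independent of $\la$. For $\sigma=1$ the factors are $1$, and for $\sigma=-1$ they are the ratios $\det\check L/\det L_0$ and $\det\check M/\det M_0$. At the origin, using $Q\La=\la S$, we find
\begin{align}
\label{sharp}
W^\sharp=\la^{p(1+\sigma)/2}\,\Theta\,W^\dagger(\la^{-\sigma})\,\Theta_0^{-1},\qquad
\Theta=\begin{cases}S,&\sigma=1,\\ SU^\dagger[0,0],&\sigma=-1.\end{cases}
\end{align}
A solution obeying \eqref{red} has $\Theta\Theta^\dagger=\epsilon I$. We prove the following for the Darboux matrix $W$:
\begin{align}
\label{iff}
\text{\eqref{ME} holds for some $T$}\iff W^\sharp[0,0]\text{ is a constant multiple of }W[0,0].
\end{align}

Define $\theta r=r^\dagger(\la^{-\sigma})\Theta_0^\dagger$ for $r\in R^2$. Then
\[
\theta\la=\la^{-\sigma}\theta,\quad\theta^2=\epsilon_0,\quad\theta(1,0)=\big(-\tfrac{1-\sigma}2v_0(0,0),\,1\big).
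\]
If $\theta$ preserves $\cK[0,0]$, it induces a map $x\mapsto Tx^\dagger$ on $\CC^{2p}$, and these three relations become \eqref{ME-a}. Conversely, assume \eqref{ME-a}. Then evaluation intertwines $\theta$ with $x\mapsto Tx^\dagger$ on the basis $(1,0),\theta(1,0)$ of $R^2$, so $\theta$ preserves $\cK[0,0]$. By \eqref{sharp}, the rows of $W^\sharp[0,0]$ generate $\theta\cK[0,0]$. Thus \eqref{ME-a} is solvable exactly when $W^\sharp[0,0]\in\cK[0,0]$.

In that case $W^\sharp\in\cK$ at every site, as in Lemma \ref{L1}. Since $\tau\neq0$, we get $W^\sharp=\diag(x_1,x_2)W$ with $x_1,x_2$ independent of $\la$. Comparing the $(1,1)$ entries at $\infty$ and the $(2,2)$ entries at $0$, and using \eqref{detW}, gives
\[
(cx_1,x_2)=\begin{cases}(1,\ \eta\eta_0c^\dagger),&\sigma=1,\\ q^\dagger[1-l,-m]\,(1,\ \eta\eta_0c^\dagger\det A),&\sigma=-1.\end{cases}
\]
So $x_1=x_2$ at one site, or at all sites, exactly when \eqref{ME-b} holds. This proves \eqref{iff}.

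It also shows that under \eqref{ME} the matrices $\check L,\check M$ are constant multiples of $L,M$. They are then equal to $L,M$, because $L_{22}=1$ and $M(0)_{22}=-\delta$ for every solution. So the solution is its own mirror.
\end{proof}

The matrix equations \eqref{ME} reach all nondegenerate solutions of \eqref{rmKdV}.

\begin{Thm}
\label{T4}
Let the seed be nondegenerate and $N\geq2a+\nu$. Every nondegenerate solution of \eqref{rmKdV} on $\Om$ with the same $J_m$ as the seed is a Casoratian solution of order $N$ whose data satisfy \eqref{ME}. If $N\ge2a+\nu+4$, the eigenvalues of $A$ can be taken distinct. If $\delta$, the seed and the solution are real and $\epsilon\epsilon_0>0$, then $A,T,C^\pm,c$ can be taken real.
\end{Thm}

\begin{proof}
The solution is its own mirror, so \eqref{sharp} maps $\cW$ into itself, and $W^{\sharp\sharp}=(\epsilon/\epsilon_0)W$. Choose $\kappa$ with $\kappa^2=\epsilon_0/\epsilon$. Then $\iota W=\kappa W^\sharp$ is a linear involution of $\cW$. Let $\mathcal U$ be its fixed space. By Lemma \ref{L1} and \eqref{iff}, it suffices to find an element of $\mathcal U$ that is invertible on $\Sigma$. We take $W+\iota W$, with $W$ from Lemma \ref{L3}.

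\emph{The case $\sigma=1$.} The map $\zeta\mapsto1/\zeta$ permutes $\Sigma$ without fixed points, because $J_m\neq\pm2$. Take $E_\zeta=I$ at one point of each pair and $E_\zeta=0$ at the other. At every point of $\Sigma$, one of $W$ and $\iota W$ is then invertible and the other vanishes.

\emph{The case $\sigma=-1$.} Fix $\zeta\in\Sigma$ and let $x^+,x^-$ be the columns of $G_0$ at $t=0$. We claim that $\Theta$ interchanges the lines they span. As $\Theta^2=\epsilon I$, it is enough to show that $\Theta x^-$ is parallel to $x^+$.

For $\zeta=0$ the two lines are spanned by $(1,v)^T$ and $(0,1)^T$, and for $\zeta=\infty$ by $(-u,1)^T$ and $(1,0)^T$. Here $u$ and $v=\eta u$ are the values at the origin. In both cases the claim is read off from $\Theta=\left(\begin{smallmatrix}-v&1\\ \eta&v\end{smallmatrix}\right)$.

For the other $\zeta$ put $\Pi^+=M[0,b-1]\cdots M[0,0]$ and $\Pi^-=M[0,-1]\cdots M[0,-b]$. Both have rank one at $\zeta$, since \eqref{mir} gives $J_m=J_{-1-m}$. By Lemma \ref{L2}, $x^+$ spans the kernel of $\Pi^+(\zeta)$ and $x^-$ spans the image of $\Pi^-(\zeta)$. By \eqref{mir},
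\[
\adj\Pi^+=Q\,M[1,-1]\cdots M[1,-b]\,Q^{-1}=\la\,\Theta\,\Pi^-L[0,-b]^{-1}Q^{-1}.
\]
The image of $\adj\Pi^+(\zeta)$ is the kernel of $\Pi^+(\zeta)$, and the claim follows.

The claim also holds for the seed. Take all $E_\zeta=\diag(1,0)$. At each $\zeta$, the matrix $W+\iota W$ then sends the columns of $F_0$ to nonzero multiples of $x^+$ and $x^-$, so it is invertible.

\emph{Distinct eigenvalues.} We apply Lemma \ref{L4} to $\mathcal U$. For $\sigma=-1$ take $B=\Sigma\setminus\{\infty\}$ and $\mathcal E=\{X:\kappa\Theta X=X\Theta_0\}$. The matrices $\kappa\Theta$ and $\Theta_0$ are traceless with square $\epsilon_0I$, so in their eigenbases $\mathcal E$ is the space of diagonal matrices. Elements of $\mathcal U$ take values in $\mathcal E$, and $\mathcal U$ contains $\pi X$ for all $X$ of degree at most $1$ with coefficients in $\mathcal E$.

For $\sigma=1$ add $\pm1$ to $B$ and let $\mathcal E$ be the space of all matrices. At a point $\la_1\notin B$, the element $\pi X+\iota(\pi X)$ takes any prescribed value and derivative, for a suitable cubic $X$ with a double zero at $1/\la_1$. At $\la_1=\pm1$ the matrices $\kappa\la_1^pS$ and $S_0$ are similar. So there is an invertible constant $X$ with $\kappa\la_1^pSX=XS_0$, and $\pi X+\iota(\pi X)$ takes the invertible value $2\pi(\la_1)X$.

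\emph{Real data.} Under the last hypothesis $\kappa$ is real, so $\mathcal U$ is stable under complex conjugation and its real elements are Zariski dense. A real $W$ gives real data in the basis of (F).
\end{proof}

For the zero seed the bound $N\ge2(a+b)$ remains sharp under each reduction. Indeed, \eqref{ex} with small real $\varepsilon$, $v=\eta u_\sigma^\dagger$ and $w=1/\rho'$ is a reduced solution on $\Om$, and the proof of Theorem \ref{T2}(iii) applies to it unchanged.

\subsection{Some examples of solutions}

\emph{Zero background.} The zero seed is reduced for both signs $\eta_0$. Dividing $C^-$ and $T$ by $-c$ removes $c$ and $\eta_0$. For either meaning of $\dagger$ we get
\begin{subequations}
\label{Z}
\begin{gather}
u=g/f,\quad w=ff'/(\wh f\dt f),\quad C^-=TC^{+\dagger},\\
TA^\dagger=A^{-\sigma}T,\quad TT^\dagger=-\sigma\eta(\det A)^{(1-\sigma)/2}I,\label{Z-b}
\end{gather}
\end{subequations}
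with $\Phi,\Psi$ as in \eqref{zero}. The matrix equations of \cite{ZXS} are the case $A=e^{2\Gamma}$, $\Gamma T+\sigma T\Gamma^\dagger=0$.

In the real case, the data with distinct eigenvalues constructed above have this form. For $\sigma=-1$ take $2\Gamma$ to be a logarithm of $A$ that is a polynomial in $A$. For $\sigma=1$ the spectrum avoids $\pm1$, so on it we can also require $\log\la^{-1}=-\log\la$. Hence \emph{every solution of \eqref{rmKdV} obeying \eqref{bc} agrees on each window with a solution from \cite[Theorem 2]{ZXS}.}

\smallskip
\emph{Constant background.} Let $\sigma=-1$, and take a constant seed with $v_0=\eta u_0$ and $w_0=1$. Let $A=\diag(\la_j)$ and $T=\diag(t_j)$, where $t_j^2=\eta\rho_0$ and $c^2\prod_j\la_j=1$. Then \eqref{ME} holds with $\eta_0=\eta$ and
\[
\binom{\Phi_j}{\Psi_j}=L_0(\la_j)^{n+m}M_0(\la_j)^m\binom{1}{v_0+t_j},\quad j=1,\dots,2p.
\]
Where $f\ne0$, formula \eqref{sol} gives solitons of the nonlocal equation on this background.

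\subsection{Continuum limits}

The formal limit $\delta\to0$, $m\delta\to z$ of \eqref{rmKdV} is the semi-discrete mKdV equation \cite{ZXS}
\begin{align}
\label{sd}
\mu_z+(1+\eta\mu\mu^\dagger_\sigma)(\wt\mu-\dt\mu)=0,
\end{align}
where $\mu_\sigma=\mu(\sigma n,\sigma z)$ and, in this section, $\mu^\dagger=\mu$. By completeness, the discrete solitons reach all its nonsingular square summable solutions.

\begin{Thm}
\label{T5}
Let $\mu\in C^1([-Z,Z];\ell^2(\mathbb Z))$ solve \eqref{sd}, with $1+\eta\mu\mu_\sigma^\dagger$ nowhere zero. There is a constant $C$ with the following property. For all small $\delta>0$, $b=\lfloor Z/\delta\rfloor$ and every $a\geq1$, some multi-soliton solution \eqref{Z} of order $2(a+b)+4$ satisfies
\[
\Big(\sum_{n:\,|n+m|\le a}|u(n,m)-\mu(n,m\delta)|^2\Big)^{1/2}\le C\delta,\quad |m|\le b.
\]
\end{Thm}

\begin{proof}
The curve $y(z)=(\mu,\eta\mu^\dagger_\sigma)$ has compact image in $\ell^2\times\ell^2$. So $|\rho|$ is bounded below on the $r$-neighbourhood $\mathcal N$ of this image, for some $r>0$. For $x=(u,v)$ and $\wh x$ in $\mathcal N$, solve \eqref{dA-c} by
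\[
w(n)=\prod_{j<n}\rho(j)/\wh\rho(j).
\]
The sequence $\rho/\wh\rho-1=(uv-\wh u\wh v)/\wh\rho$ is a bounded Lipschitz function of $(x,\wh x)$ with values in $\ell^1$. Hence $w$ is bounded and Lipschitz with values in $\ell^\infty$. The other two equations of \eqref{dAKNS} become
\begin{align}
\label{step}
\wh x-x+\delta\mathcal F(x,\wh x)=0,
\end{align}
where $\mathcal F$ is bounded and Lipschitz on $\mathcal N^2$, and $y_z+\mathcal F(y,y)=0$.

Let $\delta$ be small. If one of $x,\wh x$ is within $r/2$ of the curve, the contraction principle determines the other uniquely in $\mathcal N$. Start from $x(0)=y(0)$. The pair $y(z),y(z+\delta)$ satisfies \eqref{step} up to $O(\delta^2)$. So, moving away from $m=0$, the errors $e_m=\|x(m)-y(m\delta)\|$ obey
\[
e_{m\pm1}\le(1+C_1\delta)e_m+C_1\delta^2.
\]
By induction, the solution exists for $|m|\le b$ and $e_m\le C\delta$. It satisfies \eqref{bc}.

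The limit $w_+$ of $w$ as $n\to+\infty$ exists. By \eqref{J}, $\delta w_++(\delta w_+)^{-1}=\delta+\delta^{-1}$, so $w_+$ is $1$ or $\delta^{-2}$. As $w$ is bounded uniformly in $\delta$, we have $w_+=1$. The mirror solution therefore also satisfies \eqref{bc} and \eqref{step}. It lies in $\mathcal N$ and has the same initial value, so \eqref{red} holds by uniqueness. It remains to apply Theorem \ref{T4} with the zero seed.
\end{proof}

\section{Complex reductions: solutions and continuum limits}

Now let $\delta$ be real and let $\dagger$ be complex conjugation. The constraint \eqref{red} gives the complex local and nonlocal discrete mKdV equation
\begin{align}
\label{cmKdV}
\wh u-u+\delta\rho(\wt u-u')w=0,\quad \wh\rho\,\wt w=\rho w,\quad \rho=1+\eta uu^*_\sigma,
\end{align}
again together with $w=\check w$. Theorem \ref{T3} supplies solutions on any reduced background. The converse now involves the signs of the real numbers $\epsilon$ and $\epsilon_0$.

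\begin{Thm}
\label{T6}
Let the seed be nondegenerate and $N\ge2a+\nu$. A nondegenerate solution of \eqref{cmKdV} on $\Om$ with the same $J_m$ as the seed is a Casoratian solution of order $N$ with data satisfying \eqref{ME} if and only if $\epsilon\epsilon_0>0$. If $N\geq 2a+\nu+4$, the eigenvalues of $A$ can then be taken distinct.

In particular, every nondegenerate solution of \eqref{cmKdV} on $\Om$ with $J_m=\delta+\delta^{-1}$ has the form \eqref{Z} with $N=2(a+b)$.
\end{Thm}

\begin{proof}
The map \eqref{sharp} is antilinear on $\cW$, and $W^{\sharp\sharp}=(\epsilon/\epsilon_0)W$. If \eqref{ME} holds, then $W^\sharp=sW$ by \eqref{iff}, and so $\epsilon/\epsilon_0=|s|^2>0$.

Conversely, if $\epsilon\epsilon_0>0$, then $\iota W=(\epsilon_0/\epsilon)^{1/2}W^\sharp$ is an antilinear involution. Its fixed set is a real form of $\cW$, so it meets every nonempty Zariski open subset. Apply this to the open sets found in the proof of Theorem \ref{T2}, and use Lemma \ref{L1} and \eqref{iff}.

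For the zero seed $\epsilon_0=-\sigma\eta_0$, and we may choose $\eta_0$ so that $\epsilon\epsilon_0>0$.
\end{proof}

\subsection{One-soliton solution}

Let $\sigma=-1$ and take the zero seed. Theorem \ref{T6} and \eqref{ME-b} show that $\det A$ has the sign of $1+\eta|u(0,0)|^2$. The equation $\Gamma T=T\Gamma^*$ of \cite[Theorem 6]{ZXS} forces $\operatorname{tr}\Gamma$ to be real, and hence $\det A>0$. That theorem therefore misses the solutions with $\eta=-1$ and $|u(0,0)|>1$, and the wider condition \eqref{Z-b} is needed.

Such solutions occur already for $N=0$. Take $\eta_0=1$, $T=I$, $A=\diag(\la_1,\la_2)$ and $C^+=(e^{i\vartheta_1/2},e^{i\vartheta_2/2})^T$ in \eqref{ME}. Here $\vartheta_j$ are real, and $\la_1\neq\la_2$ are real and different from $0,\delta^{\pm1}$. Then
\begin{align}
u=\frac{c(\la_1-\la_2)}{\chi_2^{-1}-\chi_1^{-1}},\quad
\chi_j=e^{i\vartheta_j}\la_j^{n}\Big(\frac{1-\delta\la_j}{1-\delta/\la_j}\Big)^m,\quad |c|^2\la_1\la_2=\eta,
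\end{align}
and $w=ff'/(\wh f\dt f)$ with $f=\chi_1-\chi_2$. If $\sin(\vartheta_1-\vartheta_2)\ne0$, this solution has no singularity on $\mathbb Z^2$. If also $|\la_1|>1>|\la_2|$, then $u$ decays exponentially as $n\to\pm\infty$. For $\la_1\la_2<0$ it solves the equation with $\eta=-1$, and
\[
|u(0,0)|=\frac{|\la_1|+|\la_2|}{|\la_1\la_2|^{1/2}\,|e^{i\vartheta_1}-e^{i\vartheta_2}|}>1.
\]

\subsection{Continuum limits}

With $\mu^\dagger=\mu^*$, equation \eqref{sd} is the complex local and nonlocal semi-discrete mKdV equation.

\begin{Thm}
Theorem \ref{T5} holds for the complex equation \eqref{sd}, with multi-soliton solutions of \eqref{cmKdV}.
\end{Thm}

\begin{proof}
The construction in the proof of Theorem \ref{T5} does not depend on the meaning of $\dagger$. In the last step, use Theorem \ref{T6} in place of Theorem \ref{T4}.
\end{proof}

\section{Conclusions}

We extended the double Casoratian solutions of the dAKNS equation \eqref{dAKNS} and of the discrete mKdV equations \eqref{rmKdV} and \eqref{cmKdV} to arbitrary backgrounds. On a finite window, and over a nondegenerate background, these formulas give exactly the nondegenerate solutions with the same first integral $J_m$. For the complex reductions there is one more condition, on a sign, and it can always be met on the zero background. For that background the order $2(a+b)$ is optimal. As a consequence, the discrete multi-soliton solutions approximate every nonsingular $\ell^2$ solution of the semi-discrete equations, on windows of any width, with error $O(\delta)$.

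These results concern finite windows. The order grows with the window, and zeros of $f$ outside it are not excluded. We have not treated the full continuous limit, which would require estimates uniform in the spatial step.

\end{document}
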